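\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage{amsmath,amssymb,multirow}

\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\dep}{\mathrm{depth}}

\title{Approximate Range Mode in Optimal Space}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{range mode, approximation, encoding data structures}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
A $(1+\eps)$-approximate mode of a range of a sequence is an element whose frequency in that range is within a factor $1+\eps$ of the largest. El-Zein, He, Munro, Nekrich and Sandlund (ISAAC'19) encode a sequence of length $n$ in $O(n/\eps)$ bits so that a position of such an element can be found in $O(\lg(1/\eps))$ time, and they show that $\Omega(n)$ bits are needed. We prove that the optimal size is $\Theta(n\lg(1/\eps))$ bits for all $1/n\le\eps\le1/2$. Our encoding of this size has query time $O(1+\lg(1/\eps)/(\eps\lg n))$. This is constant for $1/\eps=O(\lg n/\lg\lg n)$, and it is $O(\lg(1/\eps))$ whenever the earlier space bound is $O(n)$ words.

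This encoding is one end of a tradeoff. At the other end, we keep the space at $O(n/\eps)$ bits and reduce the query time to $O(\lg\lg\lg(1/\eps))$, or to $O(1)$ if $1/\eps$ is polylogarithmic in $n$. For every $\eps=o(1)$, the tradeoff improves the earlier space and time bounds simultaneously.
\end{abstract}

\section{Introduction}

The mode is among the simplest summaries of a collection of data, but it is expensive to compute over ranges. Let $c_1,\ldots,c_n$ be a sequence, and write $c_{a..b}$ for its part between positions $a$ and $b$. We use $F_x(c_{a..b})$ for the number of occurrences of $x$ in this part, and we put $F(c_{a..b})=\max_xF_x(c_{a..b})$. The answer to a \emph{range mode query} $[a,b]$ is a position in $[a,b]$ that holds an element attaining this maximum. With $O(n)$ words of space, the fastest solution we know of takes $O(\sqrt{n/\lg n})$ time~\cite{chan}.

Approximation makes the problem much easier. A \emph{$(1+\eps)$-approximate range mode query} may be answered with any position $p\in[a,b]$ such that $(1+\eps)F_{c_p}(c_{a..b})\ge F(c_{a..b})$. Since the answer is a position, a data structure may discard the sequence and occupy less space than its input. A structure that answers queries without access to the input is called an \emph{encoding}.

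El-Zein et al.~\cite{elzein} gave an encoding with $O(n/\eps)$ bits and $O(\lg(1/\eps))$ query time, together with a lower bound of $\Omega(n/(1+\eps))$ bits. To our knowledge these are still the best bounds. They settle the problem for constant $\eps$, but they leave the number of bits per element anywhere between a constant and $1/\eps$. We determine this number up to a constant factor, and we also reduce the query time.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Query Type & Query Time & Space in Bits & Source\\
\hline
\multirow{3}{*}{\shortstack{Exact,\\ $F(c_{1..n})\le m$}}
 & $O(\tau+\lg\lg n)$ & $O((n+nm/\tau)\lg n)$ & \cite{dm}\\
 & $O(\min\{\lg m,\lg\lg n\})$ & $O(nm)$ & \cite{sumigawa}\\
 & $O(\lambda(m)+\tau\lg m/\lg n)$ & $O(nm\lg(2\tau)/\tau)$ & new\\
\hline
\multirow{7}{*}{\shortstack{$(1+\eps)$-\\Approximate}}
 & $O(\lg\lg n+\lg(1/\eps))$ & $O((n/\eps)\lg n)$ & \cite{bose}\\
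 & $O(\lg(1/\eps))$ & $O((n/\eps)\lg n)$ & \cite{greve}\\
 & $O(\lg(1/\eps))$ & $O(n/\eps)$ & \cite{elzein}\\
 & $O(\lambda(1/\eps))$ & $O(n/\eps)$ & new\\
 & $O(1+\lg(1/\eps)/(\eps\lg n))$ & $O(n\lg(1/\eps))$ & new\\
\cline{2-4}
 & any & $\Omega(n)$ & \cite{elzein}\\
 & any & $\Omega(n\lg(1/\eps))$ & new\\
\hline
\end{tabular}
\caption{Bounds for static range mode. The parameter $\tau$ satisfies $1\le\tau\le m$, and $\lambda$ is defined in~\eqref{eq:lambda}.}
\label{tab}
\end{table}

\subparagraph*{Our Results.}
We assume $1/n\le\eps\le1/2$. At $\eps=1/n$ the problem is already exact, and a structure for $\eps=1/2$ also serves for larger $\eps$. Define
\begin{equation}\label{eq:lambda}
\lambda(m)=\min\Big\{1+\frac{\lg m}{\lg\lg n},\ \lg\lg\lg(m+16)\Big\}.
\end{equation}
For each integer $1\le\tau\le\ceil{1/\eps}$, we give an encoding for $(1+\eps)$-approximate range mode with
\[
O\Big(\frac n\eps\cdot\frac{\lg(2\tau)}{\tau}\Big)\text{ bits}
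\qquad\text{and}\qquad
O\Big(\lambda(1/\eps)+\frac{\tau\lg(1/\eps)}{\lg n}\Big)\text{ query time}
\]
(Theorem~\ref{thm:main}). The largest $\tau$ gives $O(n\lg(1/\eps))$ bits, an exponential improvement in the dependence on $1/\eps$, and we prove a matching lower bound (Theorem~\ref{thm:lower}). For $1/\eps=O(\lg n/\lg\lg n)$ this encoding has constant query time, so it is optimal in both space and time. Previously this was known only for constant $\eps$. For example, at $\eps=1/\sqrt{\lg n}$ the space falls from $O(n\sqrt{\lg n})$ to $O(n\lg\lg n)$ bits, and the time falls from $O(\lg\lg n)$ to $O(1)$.

The choice $\tau=1$ keeps the space bound of~\cite{elzein} and has query time $O(\lambda(1/\eps))$. A slightly larger $\tau$ gives $o(n/\eps)$ bits and $O(\lg\lg\lg(1/\eps))$ time for every $\eps=o(1)$. We do not prove that our query times are optimal when they are superconstant. However, a polynomial improvement at the optimal-space end would give a polynomial improvement for exact range mode, as explained after Corollary~\ref{cor:main}.

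The main idea behind the space bound is to cut the sequence into windows and to observe that only certain pairs of windows ever need to be compared. These pairs form a graph all of whose subgraphs are sparse. As a result, the elements can be renamed with $O(\lg(1/\eps))$-bit labels without changing the outcome of any comparison that a query makes. The time bound comes from a faster representation of matrices with monotone rows and columns. Both tools also improve the bounds for exact queries on sequences of bounded frequency; see Table~\ref{tab}.

\section{Previous Work}

\subparagraph*{Range Mode.}
The exact problem was introduced by Krizanc et al.~\cite{krizanc}, and the linear-space bound quoted above is due to Chan et al.~\cite{chan}. These structures precompute answers for ranges made of whole blocks and inspect the two partial blocks at query time. Ours has the same outline.

Two papers on sequences of maximum frequency $m$ are especially close to this one. Durocher and Morrison~\cite{dm} obtain $O(\tau+\lg\lg n)$ time with $O(n+nm/\tau)$ words. Their structure keeps the occurrence lists of the elements, so it uses $\Omega(n\lg n)$ bits for every $\tau$. Sumigawa et al.~\cite{sumigawa} store the monotone matrix of mode frequencies in $O(nm)$ bits with access time $O(\min\{\lg m,\lg\lg n\})$. They observe that few blocks of such a matrix are non-constant, and that a non-constant block is identified by its diagonal and its smallest entry. Proposition~\ref{prop:cells} is a weighted form of their observation.

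Approximate queries were first considered by Bose et al.~\cite{bose}. Greve et al.~\cite{greve} removed the dependence of the query time on $n$, and El-Zein et al.~\cite{elzein} then saved a factor $\lg n$ in space. He and Liu~\cite{heliu} compare these solutions experimentally. From~\cite{greve,elzein} we take the exact treatment of low frequencies through monotone sequences of threshold positions, and the use of a constant-factor estimate to choose a scale. We handle high frequencies by keeping every $2^t$-th occurrence of each element. The same thinning appears in di Gravina's algorithm for batched exact queries~\cite{gravina}.

\subparagraph*{Range Majority.}
An $\alpha$-majority is an element that fills more than an $\alpha$ fraction of a range. Navarro and Thankachan~\cite{nt} showed that encodings for such queries have size $\Theta(n\lg(1/\alpha))$ bits, and Gawrychowski and Nicholson~\cite{gn} obtained optimal query time in that space. These results do not apply to modes, which may fill an arbitrarily small fraction of the range.

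\section{Approximate Range Mode}\label{sec:mode}

We begin with conventions and tools. Elements are also called \emph{colors}. We set $F=0$ on empty ranges, and we write $\occ(p)=F_{c_p}(c_{1..p})$. The model is the word RAM with $\Theta(\lg n)$-bit words, and $n$ is larger than a suitable constant. Queries are deterministic, their time bounds are worst-case, and all lookup tables are counted in the space. We do not try to minimize preprocessing time. We use three published results.
\begin{itemize}
\item A bit vector of length $u$ with $k$ ones can be stored in $\lg\binom uk+O(u/\lg^2u)$ bits with constant-time rank and select~\cite{patrascu}.
\item A dictionary on $k$ keys, each with $O(1)$ words of data, can be stored in $O(k)$ words with constant-time lookup~\cite{fks}.
\item A fusion tree on $k$ keys takes $O(k)$ words and finds the rank of a query among the keys in $O(1+\lg k/\lg\lg n)$ time~\cite{fw}. The highest set bit of a word can be found in constant time~\cite{fw}.
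\end{itemize}

\begin{theorem}\label{thm:lower}
For $1/n\le\eps\le1/2$, every encoding for $(1+\eps)$-approximate range mode has size $\Omega(n\lg(1/\eps))$ bits on some sequence of length $n$.
\end{theorem}

The proof is in Appendix~\ref{app}. The rest of this section concerns the upper bound.

A \emph{monotone matrix} is a map $M\colon\{0,\ldots,N\}^2\to\{0,\ldots,m\}$ that is non-decreasing in each argument. Let $s$ divide $N$. For $0\le i,j<N/s$, the \emph{$s$-cell} with index $(i,j)$ is the square $[is,(i+1)s)\times[js,(j+1)s)$. Its \emph{diagonal} is $i-j$, its \emph{low value} is $M(is,js)$, and its \emph{high value} is $M((i+1)s,(j+1)s)$. Its \emph{weight} is the high value minus the low value. A cell is \emph{active} if its weight is positive. On the closure of an inactive cell, $M$ is constant.

\begin{proposition}\label{prop:cells}
Each diagonal has at most $m$ active $s$-cells. Suppose that every active $s$-cell has a record of at most $\rho$ bits per unit of its weight. Then the records can be stored in $O(Nm\rho/s)$ bits, so that the address of a record is computed in constant time from the diagonal and the low value of its cell.
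\end{proposition}
\begin{proof}
The high value of cell $(i,j)$ is the low value of cell $(i+1,j+1)$. So the intervals $[\text{low},\text{high})$ of the cells on one diagonal are disjoint subintervals of $[0,m)$. Give each of the fewer than $2N/s$ diagonals an array of $m$ slots of $\rho$ bits, and write each record into the slots numbered by the interval of its cell.
\end{proof}

\begin{lemma}\label{lem:matrix}
If $N,m\le n\le Nm$, then a monotone matrix can be stored in $O(Nm)$ bits so that any entry is returned in $O(\lambda(m))$ time.
\end{lemma}

We prove Lemma~\ref{lem:matrix} in Section~\ref{sec:matrix}.

\subparagraph*{Low Frequencies: Exact Answers in $O(nK\lg(2\tau)/\tau)$ Bits.}
Fix integers $2\le K\le n$ and $1\le\tau\le K$. We first answer queries that are promised to satisfy $F(c_{a..b})\le K$.

The promise can be turned into a bound on the whole sequence. Cut the sequence greedily, from left to right, into maximal blocks with $F\le K$, and mark the block starts in a bit vector. A range that meets three blocks contains a whole block and the element after it, so it violates the promise. For $e\in\{0,1\}$, make a copy of the sequence in which color $x$ in block $g$ becomes $(x,e,\floor{(g+e)/2})$. A promised query that starts in block $g$ lies within blocks $g$ and $g+1$. In the copy with $e\equiv g\pmod2$, two positions of this range have equal colors exactly when they did originally. It therefore suffices to answer queries on the concatenation of the two copies, in which every color occurs at most $m=2K$ times.

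Append distinct new colors until the length is a multiple of $\tau$. The length has grown by a constant factor, and until Theorem~\ref{thm:exact} we denote the new sequence by $c_{1..n}$. Thus $F(c_{1..n})\le m\le n$ and $\tau\le m$.

Let $N=n/\tau$. For $1\le i\le N$, \emph{window} $W_i$ consists of the positions $(i-1)\tau+1,\ldots,i\tau$, which have \emph{offsets} $1,\ldots,\tau$. For $0\le i,j\le N$ put $G(i,j)=F(c_{i\tau+1..j\tau})$. Then $M(x,y)=G(N-x,y)$ is a monotone matrix. For a pair $1\le i\le j\le N$ define
\[
\inn(i,j)=G(i,j-1),\qquad \out(i,j)=G(i-1,j).
\]
Every query with $a\in W_i$ and $b\in W_j$ satisfies $\inn(i,j)\le F(c_{a..b})\le\out(i,j)$. These two numbers are the low and high values of the $1$-cell of $M$ with index $(N-i,j-1)$. We give the pair $(i,j)$ the weight of that cell, and call it active if the cell is active. Every pair $(i,i)$ is active, since $\inn(i,i)=0$.

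\begin{lemma}\label{lem:labels}
There is a map $\lab$ from colors to $\{0,\ldots,4m^2\tau^2\}$ with the following property. If $(i,j)$ is active, $p\in W_i$ and $q\in W_j$, then $\lab(c_p)=\lab(c_q)$ if and only if $c_p=c_q$.
\end{lemma}
\begin{proof}
We first show that any set $S$ of window indices contains at most $2m|S|$ active pairs. Number the members of $S$ in increasing order, and group the pairs in $S$ by the sum of their two numbers. There are at most $2|S|$ groups. Two distinct pairs in one group are strictly nested, say $i'<i\le j<j'$, and then
\[
\inn(i',j')=G(i',j'-1)\ge G(i-1,j)=\out(i,j).
\]
So the intervals $[\inn,\out)$ within a group are disjoint, and the group has at most $m$ active pairs.

Now form a graph on the colors. Join two distinct colors if, for some active pair $(i,j)$, one of them occurs in $W_i$ and the other in $W_j$. Let $X$ be a nonempty set of colors, and let $S$ index the windows in which they occur, so that $|S|\le m|X|$. Each edge inside $X$ comes from an active pair in $S$, and each pair yields at most $\tau^2$ edges. Hence $X$ spans at most $2m^2\tau^2|X|$ edges, and some color in $X$ has at most $4m^2\tau^2$ neighbors in $X$. Delete such colors one at a time, starting from the set of all colors. Then label them in the reverse order, giving each a label not used by its already labeled neighbors.
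\end{proof}

The data structure has four components.
\begin{enumerate}
\item The matrix $M$, stored by Lemma~\ref{lem:matrix}. The lemma applies because $Nm\ge N\tau=n$.

\item For $1\le k\le m$, two non-decreasing sequences indexed by $0,\ldots,N$:
\[
R_k[i]=\min\{q: F(c_{i\tau+1..q})\ge k\},\qquad
L_k[j]=\max\{p: F(c_{p..j\tau})\ge k\}.
\]
If the set is empty, the value is $n+1$ or $0$, respectively. Otherwise, by minimality, the color at position $R_k[i]$ occurs $k$ times in $c_{i\tau+1..R_k[i]}$, and symmetrically for $L_k[j]$. We use the Elias--Fano representation~\cite{elias}. The residues modulo $\tau$ are written explicitly, and the differences of consecutive quotients are written in unary, in $O(N)$ bits per sequence. The unary codes are padded to a common length and concatenated. One select operation then recovers any entry.

\item A record for each active pair $i<j$. A \emph{left jump} is a position $p\in W_i$ with $F(c_{p..(j-1)\tau})>F(c_{p+1..(j-1)\tau})$. A \emph{right jump} is a position $q\in W_j$ with $F(c_{i\tau+1..q})>F(c_{i\tau+1..q-1})$. Each jump raises $F$ by exactly one, and all these values of $F$ lie between $\inn(i,j)$ and $\out(i,j)$. So a pair of weight $d$ has at most $\min\{d,\tau\}$ jumps of each kind. The record holds the two lists of their offsets, each padded with zeros to length $\min\{d,\tau\}$. We store the records by Proposition~\ref{prop:cells}, with $s=1$ and $\rho=O(\lg(2\tau))$.

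\item For each window, a list with one entry per position $p$, sorted by label. The entry holds $\lab(c_p)$, the residue $\occ(p)\bmod m$, the offset of $p$, and the offsets of the previous and next occurrences of $c_p$ in the window ($0$ if absent). It takes $O(\lg m)$ bits.
\end{enumerate}
The first three components take $O(Nm\lg(2\tau))$ bits, and the fourth takes $O(n\lg m)$ bits. The function $\lg(2\tau)/\tau$ is non-increasing on the positive integers, so $\lg(2m)\le m\lg(2\tau)/\tau$. The total is therefore $O(nm\lg(2\tau)/\tau)$ bits.

Consider a query with $a\in W_i$ and $b\in W_j$. Let $A=W_i\cap[a,b]$ and $B=W_j\cap[a,b]$. Call a color \emph{shared} if it occurs both in $A$ and in $B$.

\begin{lemma}\label{lem:shared}
Suppose that $(i,j)$ is active. Using $o(n)$ bits of tables and $O(1+\tau\lg m/\lg n)$ time, we can decide whether there is a shared color. If there is, we also find the largest frequency in $c_{a..b}$ of a shared color, and a position in $[a,b]$ of a color attaining it.
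\end{lemma}
\begin{proof}
From the list of $W_i$, keep the positions that are the first occurrence of their color in $A$. From the list of $W_j$, keep those that are the last occurrence of their color in $B$. Whether an entry is kept depends only on that entry and on the offsets of the ends of $A$ or $B$. Since $(i,i)$ and $(j,j)$ are active, Lemma~\ref{lem:labels} shows that the labels in each filtered list are strictly increasing. Since $(i,j)$ is active, the labels common to both lists correspond exactly to the shared colors. If $p$ and $q$ are the two positions with a common label, then they are the first and last occurrences of their color in $[a,b]$. Its frequency lies between $1$ and $m$, so it equals
\[
1+\big((\occ(q)-\occ(p))\bmod m\big).
\]
Filtering and merging the lists thus solves the problem in $O(\tau)$ time.

Let $w=O(\lg m)$ be the length of an entry. If $w>(\lg n)/8$, we are done. Otherwise we process chunks of $\floor{(\lg n)/(8w)}$ entries, padding a short chunk with dummy entries. One table maps a chunk and two offsets to the packed list of surviving entries and its length. With it we write the two filtered lists into temporary buffers. A second table maps a chunk from each filtered list to the best match between them. After each lookup, we advance in the list whose current chunk ends with the smaller label, breaking ties arbitrarily. The discarded chunk cannot match a later chunk of the other list, so no match is missed. There are $O(1+\tau w/\lg n)$ lookups, and the tables take $O(\sqrt n)$ words.
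\end{proof}

To answer the query, we read $\inn(i,j)$ and $\out(i,j)$ from $M$. If both equal $k$, then $F(c_{a..b})=k\ge1$. In this case $a\le R_k[i]\le b$, and we return $R_k[i]$. If $i=j$, every color of the range is shared, and Lemma~\ref{lem:shared} gives the answer. In the remaining case $i<j$ and the pair is active. From its record we compute
\begin{align*}
k_1&=F(c_{a..(j-1)\tau})=\inn(i,j)+|\{\text{left jumps }p\ge a\}|,\\
k_2&=F(c_{i\tau+1..b})=\inn(i,j)+|\{\text{right jumps }q\le b\}|.
\end{align*}
Counting in chunks, as in the last proof, takes $O(1+\tau\lg m/\lg n)$ time. There are now up to three candidates: position $L_{k_1}[j-1]$ with value $k_1$, position $R_{k_2}[i]$ with value $k_2$, and the result of Lemma~\ref{lem:shared}. Each candidate lies in $[a,b]$, and the frequency of its color in $c_{a..b}$ is at least its value. Conversely, a color absent from $B$ has frequency at most $k_1$, a color absent from $A$ has frequency at most $k_2$, and all other colors are shared. So a candidate of largest value is a mode. In terms of the original sequence, we have proved the following.

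\begin{theorem}\label{thm:exact}
Let $2\le K\le n$ and $1\le\tau\le K$ be integers. Every sequence of length $n$ has an encoding of $O(nK\lg(2\tau)/\tau)$ bits that, given a range with $F(c_{a..b})\le K$, returns a position of a mode and its frequency in $O(\lambda(K)+\tau\lg K/\lg n)$ time.
\end{theorem}

\subparagraph*{High Frequencies: Reduction to One Low-Frequency Query.}
We need a rough estimate of the mode frequency. The next lemma is implicit in the $4$-approximation of El-Zein et al.~\cite{elzein}, and Appendix~\ref{app} recalls their construction.

\begin{lemma}[\cite{elzein}]\label{lem:estimate}
With $O(n)$ bits one can compute in constant time, for any nonempty range, an integer $\varphi$ such that $\varphi\le F(c_{a..b})<4\varphi$.
\end{lemma}

For $0\le t\le\lg n$, let $c^t$ be the subsequence formed by the positions $p$ for which $2^t$ divides $\occ(p)$. It has length at most $n/2^t$. We mark its positions in a bit vector of length $n$. Together these vectors take
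\[
\sum_{t=0}^{\floor{\lg n}}O\big((t+1)n/2^t+n/\lg^2n\big)=O(n)
\]
bits. Two rank operations turn $[a,b]$ into the range $[a',b']$ of $c^t$ that consists of its marked positions, and one select operation maps a position back. The values of $\occ$ at the occurrences of a color $x$ in $[a,b]$ are consecutive integers. Hence
\begin{equation}\label{eq:sample}
\big|F_x(c^t_{a'..b'})-F_x(c_{a..b})/2^t\big|<1 .
\end{equation}

\begin{lemma}\label{lem:sample}
Let $E=\ceil{1/\eps}$, let $\varphi$ be as in Lemma~\ref{lem:estimate}, and let $t\ge0$ be the least integer with $\varphi<8E\cdot2^t$. Then $t\le\lg n$ and $1\le F(c^t_{a'..b'})\le32E$. Moreover, every mode of $c^t_{a'..b'}$ is a $(1+\eps)$-approximate mode of $c_{a..b}$.
\end{lemma}
\begin{proof}
Write $f=F(c_{a..b})$. We have $f/2^t<4\varphi/2^t<32E$, so~\eqref{eq:sample} gives $F(c^t_{a'..b'})\le32E$. If $t=0$, then $c^t=c$ and the other claims are immediate.

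If $t\ge1$, then $f\ge\varphi\ge4E\cdot2^t$, so $2^t\le\eps f/4$. In particular $t\le\lg n$, and the sampled range is nonempty by~\eqref{eq:sample}. Let $x$ be a mode of the sampled range and $y$ a mode of $c_{a..b}$. Applying~\eqref{eq:sample} to both gives
\[
F_x(c_{a..b})>2^t\big(F_x(c^t_{a'..b'})-1\big)\ge2^t\big(F_y(c^t_{a'..b'})-1\big)>f-2^{t+1}\ge(1-\eps/2)f .
\]
Finally, $(1+\eps)(1-\eps/2)\ge1$.
\end{proof}

The concatenation $c^0c^1\cdots c^{\floor{\lg n}}$ has length between $n$ and $2n$. We encode it by Theorem~\ref{thm:exact} with $K=\min\{32E,n\}$, and we record where each $c^t$ begins. A query computes $\varphi$, $t$ and $[a',b']$ in constant time. It then finds an exact mode of $c^t_{a'..b'}$ and maps its position back. By Lemma~\ref{lem:sample}, the promise of Theorem~\ref{thm:exact} holds and the answer is valid. This proves our main result.

\begin{theorem}\label{thm:main}
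Let $1/n\le\eps\le1/2$, and let $1\le\tau\le\ceil{1/\eps}$ be an integer. Every sequence of length $n$ has an encoding of $O(n\lg(2\tau)/(\eps\tau))$ bits that answers $(1+\eps)$-approximate range mode queries in $O(\lambda(1/\eps)+\tau\lg(1/\eps)/\lg n)$ time.
\end{theorem}

\begin{corollary}\label{cor:main}
For $1/n\le\eps\le1/2$, each of the following is achievable.
\begin{enumerate}
\item Optimal space $O(n\lg(1/\eps))$ bits, with query time $O(1+\lg(1/\eps)/(\eps\lg n))$.
\item $O(n/\eps)$ bits, with query time $O(\lambda(1/\eps))$.
\item If $\eps=o(1)$: $o(n/\eps)$ bits, with query time $O(\lg\lg\lg(1/\eps))$.
\item If $1/\eps\le\lg^{O(1)}n$: $O\big(n\lg(1/\eps)+n(\lg\lg n)^2/(\eps\lg n)\big)$ bits, with query time $O(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\tau$ to be $\ceil{1/\eps}$, $1$, $\ceil{\lg\lg\lg(1/\eps)}$ and $\min\{\ceil{1/\eps},\ceil{\lg n/\lg\lg n}\}$, respectively. In the first case the term $\lambda(1/\eps)$ is absorbed. It is at most $2$ if $1/\eps\le\lg n$, and otherwise the second term of the query time is at least $\lg(1/\eps)$.
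\end{proof}

A much better query time in the first item would have consequences for the exact problem. Suppose that $n\lg^{O(1)}n$ bits allowed query time $(1/\eps)^{1-\delta}\lg^{O(1)}n$ for all $\eps$ and a fixed $0<\delta<1$. With $\eps=1/K$, the answer is exact whenever $F(c_{a..b})\le K$. Otherwise the mode is one of the at most $n/K$ colors that occur more than $K$ times overall. We can count these colors, and the returned one, by binary search in their occurrence lists. Taking $K=\ceil{n^{1/(2-\delta)}}$ would solve exact range mode in near-linear space and $n^{1/2-\Omega(1)}$ time.

\section{Monotone Matrices}\label{sec:matrix}

This section proves Lemma~\ref{lem:matrix}. We first reach the required access time with a polylogarithmic overhead in space, and then we remove the overhead.

\subparagraph*{Fast Access: $O(Nm\lg\lg n+\sqrt n\lg n)$ Words.}
Let $M$ be a monotone matrix with $N,m\le n$. Each row increases in at most $m$ places. We can store these places in a fusion tree, together with the values of the row. This takes $O(Nm)$ words and gives access time $O(1+\lg m/\lg\lg n)$, which is constant for $m\le\lg n$. It remains to obtain time $O(\lg\lg\lg m)$ for $m>\lg n$; we then use the faster of the two structures.

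By repeating the last row and column, we may assume that $N=2^H\ge2$ and that all requested points lie in $[0,N)^2$. Let $h_r=\floor{H/2^r}$, and let $D$ be the least index with $h_D=0$. Then $D=O(\lg\lg n)=O(\lg m)$. We call the $2^{h_r}$-cells the cells of \emph{level} $r$. The cells of levels $0,\ldots,D$ form a tree under inclusion, and we count a cell among its own ancestors. All ancestors of an active cell are active. We may assume that the root is active, since otherwise $M$ is constant.

For each $r<D$, we keep the active cells of level $r$ in a dictionary. Each of them points to an array with the low values of its children. By Proposition~\ref{prop:cells} there are at most $2Nm/2^{h_r}$ such cells, and each has $4^{h_r-h_{r+1}}\le2^{h_r+1}$ children. All levels together take $O(NmD)$ words.

For a point $z$, let $C_r(z)$ be the cell of level $r$ that contains it. Let $\dep(z)$ be the largest $r<D$ for which $C_r(z)$ is active. For $r=\dep(z)$, the cell $C_{r+1}(z)$ is either inactive or a $1$-cell. In both cases $M(z)$ is its low value, which we have stored. So it is enough to find $\dep(z)$.

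The dictionaries test any one level in constant time, which allows a binary search. We shorten this search by testing all the coarse levels at once. The method adapts the parallel hashing of prefixes of Beame and Fich~\cite{bf}, followed by a single verification as in blind trie search~\cite{fg}. Put $\beta=\ceil{\lg(4m^2D)}=O(\lg m)$, and let $r^*$ be the largest $r$ with $h_r\ge D\beta$. If no such $r$ exists, then $H<D\beta=O(\lg^2m)$. In that case there are $O(\lg\lg m)$ levels, and binary search is already fast enough. Otherwise $r^*<D$, and we use the following lemma.

\begin{lemma}\label{lem:parallel}
With $O(N+\sqrt n\lg n)$ further words, $\min\{\dep(z),r^*\}$ can be found in constant time.
\end{lemma}
\begin{proof}
Fix a diagonal $\Delta$ of level $r^*$. For $r\le r^*$, let $S_r(\Delta)$ be the set of active cells of level $r$ that contain a level-$r^*$ cell on $\Delta$. If $i-j=\Delta$ and $u$ is a positive integer, then $\floor{i/u}-\floor{j/u}$ is $\floor{\Delta/u}$ or $\floor{\Delta/u}+1$. So the cells of $S_r(\Delta)$ lie on at most two diagonals of level $r$, and $|S_r(\Delta)|\le2m$. The union $S(\Delta)$ of these sets is closed under taking ancestors.

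For $1\le r\le r^*$, let $\psi_r$ be a $\mathrm{GF}(2)$-linear map from the bits of the index of a level-$r$ cell to $\{0,1\}^\beta$. Call the tuple $(\psi_r)_r$ \emph{good} for $\Delta$ if each $\psi_r$ is injective on $S_r(\Delta)$. Under a uniformly random linear map, two distinct indices collide with probability $2^{-\beta}$. So a random tuple fails to be good with probability at most $D\cdot2m^2\cdot2^{-\beta}\le1/2$. Hence, for any set of diagonals, some tuple is good for at least half of them. Repeating this choice gives $O(\lg n)$ tuples such that every diagonal has a good one. Each diagonal stores the number of a tuple that is good for it.

For a fixed tuple, the \emph{signature}
\[
\sigma(z)=\big(\psi_1(C_1(z)),\ldots,\psi_{r^*}(C_{r^*}(z))\big)
\]
has $r^*\beta\le h_{r^*}$ bits. It is a linear function of the $2H$ bits of $z$, because the index of $C_r(z)$ is obtained by deleting bits of $z$. Split the bits of $z$ into $O(1)$ pieces of at most $(\lg n)/2$ bits, and tabulate the contribution of each piece. Then $\sigma(z)$ is the exclusive or of $O(1)$ table entries. These tables take $O(\sqrt n\lg n)$ words over all tuples.

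Under the tuple assigned to $\Delta$, say that a cell $Z\in S(\Delta)$ \emph{matches} a string $(\sigma_1,\ldots,\sigma_{r^*})$ if each ancestor of $Z$ of level $r\ge1$ is mapped to $\sigma_r$ by $\psi_r$. The root matches every string. For each $\Delta$ and each string, we store a matching cell of the largest level. There are fewer than $2N/2^{h_{r^*}}$ diagonals and at most $2^{h_{r^*}}$ strings, so this takes $O(N)$ words.

Given $z$, let $\Delta$ be the diagonal of $C_{r^*}(z)$, and fetch the cell $Z$ stored for $\Delta$ and $\sigma(z)$. Let $r=\min\{\dep(z),r^*\}$. The cell $C_r(z)$ belongs to $S_r(\Delta)$ and matches $\sigma(z)$, so $Z$ has level at least $r$. The level-$r$ ancestor of $Z$ equals $C_r(z)$. This is clear for $r=0$, and otherwise both cells lie in $S_r(\Delta)$ and have the same image under $\psi_r$. An ancestor of $Z$ of a larger level $r'\le r^*$ is active while $C_{r'}(z)$ is not, so it does not contain $z$.

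Thus $r$ is the largest level, not exceeding that of $Z$, at which $z$ and the lower corner of $Z$ lie in the same cell. We obtain it from the highest bit in which their coordinates differ, using a table with $O(\lg n)$ entries.
\end{proof}

If the lemma returns a value below $r^*$, that value is $\dep(z)$. Otherwise we run a binary search on the levels $r^*,\ldots,D-1$. Since $h_{r^*+1}<D\beta=O(\lg^2m)$, there are $O(\lg\lg m)$ of them, and the search takes $O(\lg\lg\lg m)$ time. We have shown the following.

\begin{lemma}\label{lem:words}
A monotone matrix with $N,m\le n$ can be stored in $O(Nm\lg\lg n+\sqrt n\lg n)$ words so that any entry is returned in $O(\lambda(m))$ time.
\end{lemma}

\subparagraph*{Fast Access: $O(Nm)$ Bits.}
We now apply Lemma~\ref{lem:words} to a coarse grid and refine that grid twice.

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
If $N\le\sqrt m$, writing out the matrix takes $O(N^2\lg(m+1))=O(Nm)$ bits. Otherwise $N^3>Nm\ge n$. Choose powers of two $s_1=\Theta(\lg^2n)$ and $s_2=\Theta(\lg\lg n)$. Repeat the last row and column until $s_1$ divides $N$, which at most doubles $N$. The \emph{$s$-grid} is the set of points whose two coordinates are multiples of $s$. By Lemma~\ref{lem:words}, the restriction of $M$ to the $s_1$-grid takes
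\[
O\big((N/s_1)\,m\lg n\lg\lg n+\sqrt n\lg^2n\big)=O(Nm)
\]
bits.

Suppose that we can evaluate $M$ on the $s$-grid. To evaluate it at a point of a finer grid, we take an $s$-cell whose closure contains the point, and we compute the low and high values of that cell. If they agree, we are done. Otherwise the cell has weight $d\ge1$, and Proposition~\ref{prop:cells} locates a record for it. The record describes $M$ minus the low value, a number in $\{0,\ldots,d\}$, at all points of the finer grid in the closure of the cell. Its layout depends only on $d$.

\emph{From the $s_1$-grid to the $s_2$-grid.} Let $u=s_1/s_2$. The record has $u+1$ rows, each a non-decreasing function from $\{0,\ldots,u\}$ to $\{0,\ldots,d\}$. We store each row in $O(d\lg u)$ bits with constant-time evaluation. If $d\ge u$, we list its values. This is within the bound because $\lg(d+1)/d\le\lg(u+1)/u$.

If $d<u$, we store thresholds $\theta_1\le\cdots\le\theta_d$, where $\theta_k$ is the first argument at which the row reaches $k$, or $u+1$ if it never does. The value at $y$ is the number of thresholds that are at most $y$. Let $g=\floor{\sqrt{\lg n}}$. For each $\ell\ge0$ we keep a packed array of every $g^\ell$-th threshold. These arrays hold at most $2d$ keys in total, and only $O(1)$ of them are nonempty, since $d=O(\lg^2n)$. Once the count in array $\ell+1$ is known, the count in array $\ell$ is determined by fewer than $g$ consecutive keys. These keys and $y$ occupy $o(\lg n)$ bits, so one table lookup handles them.

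Proposition~\ref{prop:cells} with $\rho=O(u\lg u)$ bounds the space of this step by $O(Nm\,u\lg u/s_1)=O(Nm\lg u/s_2)=O(Nm)$ bits.

\emph{From the $s_2$-grid to all points.} If $d\ge s_2^2$, we list all $(s_2+1)^2$ values. This takes $O(s_2^2\lg(d+1))=O(s_2d)$ bits, because $s_2\le\sqrt d$ and $\lg(d+1)=O(\sqrt d)$. If $d<s_2^2$, then for each $1\le k\le d$ we store the monotone lattice path that separates the values below $k$ from the others. Each path takes $O(s_2)$ bits. The whole record then has $O(s_2d)=o(\lg n)$ bits, and one table lookup extracts any entry. Proposition~\ref{prop:cells} with $\rho=O(s_2)$ again gives $O(Nm)$ bits.

The lookup tables are shared by all cells and take $o(n)$ bits, which is $O(Nm)$. An access makes at most four calls to the structure of Lemma~\ref{lem:words} and does constant additional work.
\end{proof}

\appendix

\section{Omitted Proofs}\label{app}

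\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $\eps>1/8$ we need only $\Omega(n)$ bits, and the argument of~\cite{elzein} applies. Build the sequence from blocks that are either $111234$ or $234111$. A query on a block must return a position of color $1$, so it reveals which block was used.

Now let $\eps\le1/8$, and put $k=\min\{\floor{1/(4\eps)},\floor{\sqrt{n/11}}\}\ge2$. Since $1/\eps\le n$, we have $k=\Omega(\eps^{-1/2})$, and so $\lg k=\Omega(\lg(1/\eps))$. An answer is only a position and does not reveal a color. We therefore use a reference color $0$ whose positions are the same in all our sequences.

For a permutation $\pi$ of $\{1,\ldots,k\}$, define the string
\[
w(\pi)=\pi(1)\,\pi(1)\,\pi(2)\,\pi(2)\cdots\pi(k)\,\pi(k)\,0\,0
\]
of length $2k+2$. For each $x\in\{1,\ldots,k\}$, fix a permutation $\gamma_x$ with $\gamma_x(1)=x$. Given arbitrary permutations $\pi_1,\ldots,\pi_k$, let
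\[
U=0\,0\,0\,w(\gamma_1)\cdots w(\gamma_k),\qquad V=w(\pi_1)\cdots w(\pi_k).
\]
A \emph{block} is the reversal of $U$ followed by $V$. Its length is $\ell=4k^2+4k+3\le11k^2\le n$. The positions of color $0$ in it do not depend on $\pi_1,\ldots,\pi_k$.

For $x,r,j\in\{1,\ldots,k\}$, consider the first $3+(x-1)(2k+2)+2$ symbols of $U$ and the first $(r-1)(2k+2)+2j$ symbols of $V$. Together they form a contiguous range of the block. With $f=2(x-1)+2(r-1)$, the frequencies in this range are as follows.
\begin{itemize}
\item Color $0$ occurs $f+3$ times.
\item Color $x$ occurs $f+4$ times if $x\in\{\pi_r(1),\ldots,\pi_r(j)\}$, and $f+2$ times otherwise.
\item Every other color occurs at most $f+2$ times.
\end{itemize}
The mode is unique, and its frequency $f^*$ is at most $4k\le1/\eps$. Hence $(1+\eps)(f^*-1)<f^*$, and no other color is an approximate mode. The query thus returns a position of color $0$ if and only if $x\notin\{\pi_r(1),\ldots,\pi_r(j)\}$. The answers for all $x,r,j$ determine $\pi_1,\ldots,\pi_k$.

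Concatenate $\floor{n/\ell}\ge n/(2\ell)$ independently chosen blocks, and pad the result to length $n$. This gives $(k!)^{k\floor{n/\ell}}$ sequences, no two of which can have the same encoding. Since $\lg k!\ge(k/2)\lg k$, one of these encodings has $\Omega((n/\ell)k^2\lg k)=\Omega(n\lg(1/\eps))$ bits.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Pad the sequence so that $n$ is a power of two. Consider a dyadic interval of length $2^h\ge2$ whose left half ends at position $\mu$. For each $0\le j<h$, store the least $\ell\le2^{h-1}$ with $F(c_{\mu-\ell+1..\mu})\ge2^j$, if there is one. In a second list, store the corresponding lengths for the ranges $c_{\mu+1..\mu+\ell}$.

If $h\le(\lg n)^{1/3}$, we pack each list into $O(h^2)=o(\lg n)$ bits and compute ranks in it by table lookup. For larger $h$, each list is a fusion tree of $O(h)$ words. In both cases a rank takes constant time. We give all intervals of one length the same amount of space, so their addresses can be computed. The total number of bits is
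\[
o(n)+\sum_{h\ge1}O(nh^2/2^h)+\sum_{h>(\lg n)^{1/3}}O(nh\lg n/2^h)=O(n).
\]

If $a=b$, return $1$. Otherwise the highest bit in which $a-1$ and $b-1$ differ identifies the dyadic interval that has $a$ in its left half and $b$ in its right half. Two rank computations give $F(c_{a..\mu})$ and $F(c_{\mu+1..b})$, each rounded down to a power of two. Let $\varphi$ be the larger of the two results. Then
\[
\varphi\le F(c_{a..b})\le F(c_{a..\mu})+F(c_{\mu+1..b})<4\varphi.\qedhere
\]
\end{proof}

\end{document}
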